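# Shared Randomness Is Necessary for Sketching Graph Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Each vertex of an $n$-vertex graph sees its own neighborhood and sends one message to a referee, who must decide whether the graph is connected. With shared randomness, $\Theta(\log^3 n)$ bits per vertex are necessary and sufficient. It has been open whether private randomness can do as well. We show that it cannot: private-coin protocols with constant error need $\Omega(n^{1/4}/\log n)$ bits.

We also improve the deterministic lower bound from $\Omega(n^{1/3})$ to $\Omega(\sqrt n)$, and the private-coin upper bound from $\tilde O(\sqrt n)$ to $\tilde O(n^{1/3})$. Hence the public-coin, private-coin and deterministic complexities of connectivity are separated by polynomial factors.

## 1. Introduction

In the distributed sketching model [BMN+], the input is a simple graph on the vertex set $[n]$. In a protocol of *length* $L$, each vertex $v$ computes a message $M_v\in\{0,1\}^L$ from $v$ and its neighborhood $N(v)$. The referee sees $(M_1,\dots,M_n)$ and answers. Computation is unrestricted.

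In a *public-coin* protocol, all parties share a random string. In a *private-coin* protocol, their random strings are independent. A randomized protocol must err with probability at most $1/3$ on every graph. Logarithms are to base 2, and $M_A$ denotes the messages of a vertex set $A$.

### Previous results

- **Public coins.** The sketch of Ahn, Guha and McGregor [AGM] has length $O(\log^3 n)$. Nelson and Yu [NY] proved this optimal for spanning forest, and Yu [Y] for connectivity.
- **Private coins.** Holm, King, Thorup, Zamir and Zwick [HKTZZ] gave a protocol of length $O(\sqrt n\log n)$. The best lower bound was the public-coin bound $\Omega(\log^3 n)$. Holm and Lolck [HL, November 2026] record as open whether restricting to private randomness allows a stronger one.
- **No coins.** Robinson and Tan [RT, September 2026] proved a lower bound of $\Omega(n^{1/3})$. The best upper bound is $n/3+3\log n$ [HL].

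Robinson and Tan also prove a bound of $\Omega(\min\{n,\log(1/\delta)\}^{1/3})$ for tiny error $\delta$. It holds for public coins too, so it gives nothing polynomial at constant error. The three models were known to differ for other problems [BMRT].

### New results

**Theorem 1.** Every private-coin protocol for connectivity has length $\Omega(n^{1/4}/\log n)$.

**Theorem 2.** Every deterministic protocol for connectivity has length at least $\frac14\sqrt{n-2}-\frac12$.

**Theorem 3.** Connectivity has a private-coin protocol of length $O(n^{1/3}\log^{5/3}n)$.

Theorem 1 settles whether shared randomness is needed for polylogarithmic connectivity sketches. Theorems 2 and 3 show that private coins nevertheless help by a polynomial factor. This conclusion needs both improvements. The lower bounds also apply to computing connected components or a spanning forest. We do not determine the exact private-coin or deterministic exponent.

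### Approach

Our lower bounds loosely resemble the *subset avoidance* idea of Chakrabarti, Ghosh and Stoeckl [CGS]. A short message about a set cannot certify that the set avoids a large region. They exploit this with an input built from the algorithm's own behavior, and obtain lower bounds for adversarially robust coloring that do not hold for ordinary randomized algorithms.

Disconnectedness is also an avoidance statement: every neighborhood avoids the other side of some cut. Here too the hard input must depend on the protocol, since any fixed input distribution is handled by fixing the coins of [AGM]. We choose the regions to be avoided at random, and then choose the neighborhoods according to the protocol.

As in [NY, Y, RT], our graphs attach many gadgets to a small set of vertices whose messages are too short to describe all the attachments. There are three new ingredients.

1. For Theorem 1, an equilibrium argument makes a group of private-coin vertices reveal little more than one short deterministic message would.
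2. For Theorem 2, we find a collision for a set and its complement simultaneously. This removes the private neighbors that each gadget needs in [RT].
3. For Theorem 3, we use bilinear tests. With $\tilde O(D)$ bits per vertex they detect cuts of up to $D^2/2$ edges, where sparse recovery handles about $D$.

## 2. Fitting a pattern into a random labeling

Let $U$ and $\Sigma$ be finite sets. A *pattern* is a map $\pi$ from a subset of $U$ to $\Sigma$. A family of lists $\Lambda=(\Lambda_u)_{u\in U}$, with $\Lambda_u\subseteq\Sigma$, *admits* $\pi$ if $\pi(u)\in\Lambda_u$ throughout the domain of $\pi$.

**Lemma 4.** Let $\Lambda$ and $\Lambda'$ be random families of lists, each with independent coordinates. Suppose that for all $u\in U$ and $\Gamma\subseteq\Sigma$,
$$\Pr[\Lambda_u\cap\Gamma\ne\emptyset]\ \ge\ \Pr[\Lambda'_u\cap\Gamma\neq\emptyset].$$
Then for every set $\Pi$ of patterns, $\Lambda$ is at least as likely as $\Lambda'$ to admit some member of $\Pi$.

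*Proof.* Replace $\Lambda'_u$ by $\Lambda_u$ for one $u$ at a time, conditioning on all other lists. If some pattern whose domain omits $u$ is admitted, the list at $u$ is irrelevant. Otherwise, let $\Gamma$ be the set of values $\pi(u)$ over those $\pi\in\Pi$ that fit the lists everywhere outside $u$. Some pattern is admitted exactly when the list at $u$ meets $\Gamma$. In both cases the probability does not decrease. ∎

This is a coupling in the style of McDiarmid [M]. It plays the role of the generalized Sauer bound in [RT].

## 3. The deterministic lower bound

*Proof of Theorem 2.* Let $f_x(S)$ be the message of $x$ on neighborhood $S$, and put $s=2L+1$. Suppose for contradiction that $n>4s^2+2$. Split the vertices into two roots $a_0,a_1$, a set $U$ of size $4s$, and the remaining set $X$. Then $|X|>4s^2-4s=8sL$.

**Step 1: a collision usable on either side of a cut.** Fix $x\in X$ and $W\subseteq U$ with $|W|=s$. The map
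$$S\ \longmapsto\ \big(f_x(S\cup\{a_0\}),\ f_x((W\setminus S)\cup\{a_1\})\big)$$
takes at most $2^{2L}$ values on the $2^s$ subsets of $W$. So two sets $S_0\ne S_1$ have the same image. Partition $W$ into
$$D^0=S_0\setminus S_1,\quad D^1=S_1\setminus S_0,\quad T^0=S_0\cap S_1,\quad T^1=W\setminus(S_0\cup S_1).$$
Then $D^0\cup D^1\neq\emptyset$, and for both $b=0$ and $b=1$,
$$f_x(\{a_b\}\cup T^b\cup D^0)=f_x(\{a_b\}\cup T^b\cup D^1).\tag{1}$$

**Step 2: aligning the collisions.** Put each vertex of $U$ independently and uniformly into one of four classes $P_0,P_1,K_0,K_1$. Call $x$ *aligned* if, for some $W$, its four sets satisfy $D^b\subseteq P_b$ and $T^b\subseteq K_b$ for $b=0,1$.

Apply Lemma 4, with $\Lambda_u$ containing only the class of $u$. Let $\Lambda'_u$ contain all four classes with probability $1/4$, and be empty otherwise. Every $s$-subset of $U$ carries a pattern for $x$. Hence $x$ is aligned with probability at least
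$$\Pr[\mathrm{Bin}(4s,1/4)\ge s]\ge1/2,$$
because an integer mean of a binomial distribution is also its median.

Fix a partition for which the set $X'$ of aligned vertices has size greater than $4sL$. For each $x\in X'$, fix witnessing sets $D_x^b,T_x^b$.

**Step 3: fooling $P_0\cup P_1$.** For $z\in\{0,1\}^{X'}$, give each $u\in P_b$ the neighborhood
$$\{a_b\}\cup\{x\in X':u\in D_x^{z_x}\}.$$
These vertices send at most $4sL$ bits in total, so two vectors $z\ne z'$ produce the same messages. Choose $x^*$ with $z_{x^*}\neq z'_{x^*}$. After exchanging $z$ and $z'$ if necessary, $D_{x^*}^{z'_{x^*}}$ is nonempty.

Define $G$ as follows. Join $a_b$ to $P_b\cup K_b$ for $b=0,1$. Join $a_0$ to $X\setminus X'$. Give each $x\in X'$ the neighborhood
$$\{a_{z_x}\}\cup T_x^{z_x}\cup D_x^{z_x}.$$
Obtain $G'$ by replacing each $D_x^{z_x}$ with $D_x^{z'_x}$, and changing nothing else.

The graph $G$ has two components, one for each root. In $G'$, every non-root vertex is still adjacent to its root, and $x^*$ has a neighbor on the other side. So $G'$ is connected.

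The vertices of $X'$ send the same messages in both graphs by (1). Those of $P_0\cup P_1$ do so by the choice of $z,z'$. All other neighborhoods are unchanged. The referee therefore errs on one of the graphs. Thus $n\le4(2L+1)^2+2$. ∎

## 4. The private-coin lower bound

Collisions alone cannot prove Theorem 1, because a privately chosen hash distinguishes any two fixed neighborhoods. We replace them with distributions that hide a bit.

Fix a private-coin protocol of length $L\ge1$. Let $t=2^h$ be the least power of two that is at least $400L$, and put
$$r=2(hL+1),\qquad m=400hrL,\qquad \sigma=tr+hm+2.$$
Then $\sigma\ge r\ge20$, $r=O(hL)$ and $\sigma=O(h^3L^2)$.

**Definition.** A *switch* consists of a leader vertex $\ell$, a body $C$, two nonempty ports $D_0,D_1$, and two distributions $\mathcal G_0,\mathcal G_1$ on edge sets. The sets $\{\ell\},C,D_0,D_1$ are pairwise disjoint, and the following hold.

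1. In every edge set in the support of $\mathcal G_b$, all edges meet $C$, the leader is joined to all of $C$, and the vertices touched outside $C\cup\{\ell\}$ are exactly $D_b$.
2. If $b$ is a uniform bit and the edges at $C$ are drawn from $\mathcal G_b$, then $I(b;M_C)\le1/100$.

Thus a switch is a connected piece whose body nearly hides which port it is attached to. We show that switches with small ports are plentiful, and then attach many of them to the same few vertices.

### 4.1 Making private coins nearly useless

Let $H$ and $X$ be disjoint nonempty vertex sets, and let $\ell\notin H\cup X$. Given sets $T_y\subseteq H$ for $y\in X$, join each $y$ to $T_y$, and join $\ell$ to all of $H\cup X$. For $x\in X$, let $W_x$ denote the messages of $(H\cup X)\setminus\{x\}$.

**Lemma 5.** There are distributions $\mu_y$ on $2^H$, maps $\beta_y:2^H\to\{0,1\}^L$, and numbers $c_y\ge0$, for $y\in X$, such that
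$$\sum_{y\in X}c_y\le2|H|L$$
and the following holds for every $x\in X$. Draw $T_y\sim\mu_y$ independently for $y\ne x$. Independently draw $T_x$ from *any* distribution on whose support $\beta_x$ is constant. Then $I(T_x;W_x)\le c_x$.

*Proof.* Consider a game in which each $x\in X$ chooses a distribution $\mu_x$ on $2^H$. The sets $T_y\sim\mu_y$ are drawn independently, and $x$ receives the payoff
$$g_x(\mu)=I(T_x;W_x\mid M_x).$$
This is continuous in $\mu$.

Fix $x$ and the other players' distributions. Let $P_T$ be the law of $W_x$ given $T_x=T$, and let $p(a\mid T)=\Pr[M_x=a\mid T_x=T]$. Both are defined for every $T\subseteq H$, and neither depends on $\mu_x$. For a tuple $Q=(Q_a)_{a\in\{0,1\}^L}$ of full-support distributions on the values of $W_x$, put
$$F(T,Q)=\sum_a p(a\mid T)\,\mathrm{KL}(P_T\,\|\,Q_a).$$
Because the coins are private, $M_x$ and $W_x$ are independent given $T_x$. Therefore
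$$\mathbb E_{T\sim\mu_x}F(T,Q)=g_x(\mu)+\mathbb E_{a\sim M_x}\,\mathrm{KL}\big(\mathrm{law}(W_x\mid M_x=a)\,\|\,Q_a\big),$$
and so
$$g_x(\mu)=\inf_Q\ \mathbb E_{T\sim\mu_x}F(T,Q).\tag{2}$$

By (2), $g_x$ is concave in $\mu_x$. The best-response correspondence thus has nonempty convex values and a closed graph. By Kakutani's fixed-point theorem, there is a $\mu$ in which every $\mu_x$ maximizes $g_x$ given the other distributions. Fix this $\mu$.

The pairs $(T_y,M_y)$ are mutually independent. Hence $g_x(\mu)=I(T_x;M_H\mid M_X)$, and the sets $T_y$ remain independent given $M_X$. It follows that
$$\sum_{x\in X} g_x(\mu)\le I\big((T_y)_{y\in X};M_H\mid M_X\big)\le|H|L.$$
Put $c_x=g_x(\mu)+|H|L/|X|$. These numbers sum to at most $2|H|L$.

The function $\mathbb E_{T\sim\nu}F(T,Q)$ is linear in $\nu$, which ranges over a compact simplex. It is continuous and convex in $Q$, which ranges over a convex set. Sion's minimax theorem [S] allows the two optimizations to be exchanged under these conditions. With (2) and the choice of $\mu$, it gives
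$$\inf_Q\max_T F(T,Q)=\max_\nu\inf_Q\mathbb E_{T\sim\nu}F(T,Q)=g_x(\mu)<c_x.$$

Choose $Q$ with $F(T,Q)\le c_x$ for every $T$. Then each $T$ has some $a$ with $\mathrm{KL}(P_T\|Q_a)\le c_x$. Define $\beta_x(T)$ to be such an $a$. If $\beta_x(T_x)$ always equals $a$, then
$$I(T_x;W_x)\le\mathbb E\,\mathrm{KL}(P_{T_x}\|Q_a)\le c_x.\qquad∎$$

### 4.2 A tree of neighborhoods

We will give one vertex $x$ a neighborhood that encodes $t\gg L$ bits, one in each of $t$ blocks. Its own message says little about a typical bit, given the earlier bits. We must also stop the later blocks from revealing that bit. Lemma 5 does this, provided the relevant values of $\beta$ do not depend on the bit. The next lemma arranges that.

View $[t]$ as the leaves of a complete binary tree of depth $h$, and identify each node with its interval of leaves. The root has depth 0. An internal node $J$ has left child $J^0$ and right child $J^1$. Given disjoint $r$-sets $R_1,\dots,R_t$, write $R_J=\bigcup_{j\in J}R_j$. For $z\in\{0,1\}^t$, write $z_J$ for the coordinates in $J$ and $z_{<J}$ for those preceding $J$.

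**Lemma 6.** Suppose each internal node $J$ has a map $\beta_J:2^{R_{J^1}}\to\{0,1\}^L$. Then there is a map $S:\{0,1\}^t\to2^{R_{[t]}}$ such that:

- **(a)** $S(z)\cap R_j$ has size $r/2$, depends only on $z_1,\dots,z_j$, and changes whenever $z_j$ alone is flipped;
- **(b)** for each internal node $J$, the value $\beta_J(S(z)\cap R_{J^1})$ depends only on $z_{<J}$.

*Proof.* We prove a stronger claim from the leaves upward. Let $J$ have depth $d$, and let $\chi$ color $2^{R_J}$ with at most $2^{dL}$ colors. Then some map $\{0,1\}^J\to2^{R_J}$ satisfies (a) and (b) within the subtree of $J$, and $\chi$ is constant on its image.

At a leaf, $\binom r{r/2}\ge2^{r/2}>2^{hL}$. So two distinct sets of size $r/2$ have the same color, and we use these two sets.

Let $J$ be internal. For each $A\subseteq R_{J^0}$, apply the claim to $J^1$ with the coloring
$$B\longmapsto\big(\chi(A\cup B),\ \beta_J(B)\big),$$
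which has at most $2^{(d+1)L}$ colors. This gives a map $S_A$ whose image has a single color $\chi'(A)$. Now apply the claim to $J^0$ with the coloring $\chi'$, obtaining a map $S'$. Define
$$S(z_J)=A\cup S_A(z_{J^1}),\qquad\text{where }A=S'(z_{J^0}).$$
Both $\chi(S(z_J))$ and $\beta_J(S(z_J)\cap R_{J^1})$ are constant. Property (a), and property (b) at proper descendants of $J$, are inherited because $J^0$ precedes $J^1$.

The lemma is the claim at the root, with a constant coloring. ∎

### 4.3 Switches are plentiful

**Lemma 7.** Let $V$ be any set of $\sigma$ vertices. Call an $r$-set $R\subseteq V$ *good* if some switch lies within $V$ and has both ports inside $R$. At least half of the $r$-subsets of $V$ are good.

*Proof.* Partition $V$ arbitrarily into $r$-sets $R_1,\dots,R_t$, a vertex $\ell$, and a set $Z$ of size $hm+1$. We show that at least half of the $R_j$ are good. Averaging over partitions then proves the lemma.

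**Step 1: choosing $x$.** Fix one outcome of Lemma 5 for each triple $(H,X,\ell)$. Partition $Z$ uniformly at random into a vertex $x$ and $m$-sets $X_0,\dots,X_{h-1}$.

For an internal node $J$ of depth $d$, use the outcome for $H=R_{J^1}$ and $X=X_d\cup\{x\}$. Let $\beta_J$ and $c_J$ be the map and number assigned to $x$. Let $\mu_y^J$ be the distributions assigned to $y\in X_d$.

Given the set $X_d\cup\{x\}$, the vertex $x$ is uniform in it. Hence $\mathbb E\,c_J\le2|J^1|rL/m$. Since $\sum_J|J^1|=ht/2$, we can fix the partition of $Z$ so that
$$\sum_Jc_J\le htrL/m=t/400.\tag{3}$$
Let $S$ be the map that Lemma 6 gives for these $\beta_J$.

**Step 2: an information bound.** Draw $z\in\{0,1\}^t$ uniformly. Given $z$, draw the following variables independently.

- $Y$ is the message of $x$ on the neighborhood $S(z)\cup\{\ell\}$.
- For each internal node $J$, of depth $d$, the variable $W_J$ consists of the messages of $R_{J^1}\cup X_d$ in the experiment of Lemma 5. Here $T_x=S(z)\cap R_{J^1}$, and $T_y\sim\mu^J_y$ for $y\in X_d$.

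These variables do not all come from one graph. The subfamily used in Step 3 will.

Define $Y_{[t]}=Y$, and recursively $Y_{J^0}=(Y_J,W_J)$ and $Y_{J^1}=Y_J$. Put
$$\phi(J)=I(z_J;Y_J\mid z_{<J}).$$
Then $\phi([t])\le L$. For an internal node $J$, the chain rule gives
$$\phi(J^0)+\phi(J^1)=\phi(J)+I(z_{J^0};W_J\mid Y_J,z_{<J}).$$
The variables $W_J$ and $Y_J$ are independent given $z$. So the last term is at most
$$I(z,Y_J;W_J\mid z_{<J})=I(z;W_J\mid z_{<J})=I\big(S(z)\cap R_{J^1};W_J\mid z_{<J}\big)\le c_J.$$
The final inequality is Lemma 5. It applies because, by Lemma 6(b), fixing $z_{<J}$ fixes the value of $\beta_J$.

Summing over the tree and using (3),
$$\sum_{j=1}^t\phi(\{j\})\le L+t/400\le t/200.$$
Hence $\phi(\{j\})\le1/100$ for at least half of the indices $j$.

**Step 3: building the switch.** Take such a $j$. Fix a value of $z_1,\dots,z_{j-1}$ conditional on which $I(z_j;Y_{\{j\}})\le1/100$. Let $w_b$ be the value of $S(z)\cap R_j$ when $z_j=b$. Put
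$$D_b=w_b\setminus w_{1-b},\qquad C=V\setminus(\{\ell\}\cup D_0\cup D_1).$$
Both ports are nonempty, because $w_0$ and $w_1$ are distinct and have equal size.

Let $\mathcal A$ be the set of internal nodes $J$ with $j\in J^0$. These nodes have distinct depths, and their right children partition $\{j+1,\dots,t\}$. Moreover, $Y_{\{j\}}=(Y,(W_J)_{J\in\mathcal A})$.

To sample $\mathcal G_b$, set $z_j=b$ and draw $z_{j+1},\dots,z_t$ uniformly. Then add these edges:

- join $\ell$ to all of $C$;
- join $x$ to $S(z)$;
- for each $J\in\mathcal A$, of depth $d$, join each $y\in X_d$ to an independent sample from $\mu_y^J$.

Condition 1 of the definition holds by construction. The sets $R_{J^1}\cup X_d$, for $J\in\mathcal A$, are pairwise disjoint. So, given $z$, their messages and the message of $x$ have exactly the joint law of $Y_{\{j\}}$. Every other vertex of $C$ has a fixed neighborhood, and its message is independent of everything else. Thus $I(b;M_C)\le1/100$, and $R_j$ is good. ∎

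### 4.4 Proof of Theorem 1

Put $N=2000rL$ and $n'=n-2$. Suppose for contradiction that
$$n'\ge4r+N(2r+2\sigma).\tag{4}$$

**Step 1: many switches with few port vertices.** Set aside two roots $a_0,a_1$. Put $p=2r/n'$ and $q=(2r+2\sigma)/n'$. Independently place each other vertex in at most one class:

- in each of $P_0,P_1$ with probability $p$;
- in each of $B_1,\dots,B_N$ with probability $q$.

This is possible by (4). Call $i\in[N]$ *successful* if some switch has its leader and body in $B_i$, and has $D_0\subseteq P_0$ and $D_1\subseteq P_1$.

We claim that each $i$ is successful with probability at least $0.4$. Apply Lemma 4 with the labels $P_0,P_1,B_i$. The list $\Lambda_u$ contains the class of $u$ if that class is one of these three, and is empty otherwise. In $\Lambda'$, a vertex is:

- *wild*, with all three labels, with probability $p$;
- *plain*, with only the label $B_i$, with probability $q-p$;
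- without labels otherwise.

A nonempty set $\Gamma$ of labels meets $\Lambda'_u$ with probability $q$ if it contains $B_i$, and with probability $p$ otherwise. So the hypothesis of Lemma 4 holds.

The numbers of wild and plain vertices are binomial, with means $2r$ and $2\sigma$. By Chebyshev's inequality, there are at least $r$ wild and at least $\sigma$ plain vertices with probability at least $1-2/r-2/\sigma\ge0.8$.

On this event, choose a uniform $r$-set $R$ of wild vertices. Add $\sigma-r$ uniformly chosen plain vertices to form $V$. By symmetry, $R$ is a uniform $r$-subset of $V$, given $V$. By Lemma 7 it is good with probability at least $1/2$. In that case $\Lambda'$ admits the pattern of a switch. This proves the claim.

Let $g$ be the number of successful indices, and let $P=P_0\cup P_1$. Then $\mathbb E\,g\ge800rL$ and $\mathbb E|P|=4r$. We can therefore fix the classes so that
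$$g>100L|P|.$$
Choose one switch for each successful index, and renumber these switches $1,\dots,g$. Their leaders $\ell_i$ and bodies $C_i$ are pairwise disjoint, and are disjoint from $P$.

**Step 2: the hard distribution.** Draw independent uniform bits $b_1,\dots,b_g$ and an independent uniform index $i^*\in[g]$. Build a graph as follows.

- Join $a_0$ to $P_0$, and join $a_1$ to $P_1$.
- Independently draw the edges of switch $i$ from its distribution $\mathcal G_{b_i}$.
- Attach every unused vertex to $a_0$.
- Add the edge $\{a_0,\ell_{i^*}\}$.

Without the last edge there are exactly two components, and switch $i$ lies in the component of $a_{b_i}$. So the graph is connected if and only if $b_{i^*}=1$.

Let $M=(M_{C_1},\dots,M_{C_g},M_P)$. The pairs $(b_i,M_{C_i})$ are mutually independent, so
$$\sum_{i=1}^gI(b_i;M)\le I(b_1,\dots,b_g;M)\le\sum_{i=1}^gI(b_i;M_{C_i})+|P|L\le g/50.$$
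The index $i^*$ is independent of $(b_1,\dots,b_g,M)$. Every message outside $M$ is a function of $i^*$ and independent coins. Therefore
$$I(b_{i^*};\text{answer})\le I(b_{i^*};M,i^*)=\frac1g\sum_{i=1}^gI(b_i;M)\le0.02.$$
By Fano's inequality, predicting a uniform bit with error at most $1/3$ requires information at least $1-H_2(1/3)>0.08$, where $H_2$ is binary entropy. This is a contradiction.

So (4) fails, and $n=O(rL\sigma)=O(L^4\log^4(2L))$. Hence $L=\Omega(n^{1/4}/\log n)$. ∎

## 5. The private-coin upper bound

We use the following sampling theorem.

**Theorem ([HKTZZ, Theorem 1.2]).** There are constants $c_0,c_1$ with the following property. Let $k\ge c_0\log n$. Let each vertex $v$ of an $n$-vertex graph independently choose a uniform set of $\min\{k,\deg v\}$ incident edges. Then the expected number of edges joining different components of the chosen subgraph is at most $c_1n/k$.

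The protocol of [HKTZZ] recovers all these remaining edges. To decide connectivity, it suffices to test whether a cut contains any of them.

**Lemma 8.** For every integer $D\ge1$ there is a deterministic sketch of length $O(D\log^2n)$ with the following property. For every $A\subseteq[n]$, the referee can run a test that accepts if no edge leaves $A$, and rejects if between $1$ and $D^2/2$ edges leave $A$.

The sketch uses two families of vectors. The first handles cuts covered by a few vertices, and is a standard use of expanders in sparse recovery (compare [BGIKS]). The second handles cuts of low degree. Assume $n\ge2$.

**Lemma 9.** There are $O(D\log n)$ vectors in $\{0,1\}^n$ whose real span contains, for every $H\subseteq[n]$ with $|H|\le D$, a vector $y^H$ that is zero on $H$ and positive elsewhere.

*Proof.* Take $\Delta=\lceil\log n\rceil+2$ independent uniform maps $[n]\to[32D]$. Each map splits $[n]$ into $32D$ buckets. Our vectors are the indicators of all $32D\Delta$ buckets. Let $\Gamma(S)$ be the set of buckets meeting $S$.

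Fix $S$ of size $s$, where $1\le s\le2D$, and expose its $\Delta s$ bucket choices one at a time. Each repeats an earlier bucket with conditional probability at most $1/16$. Thus
$$\Pr\big[|\Gamma(S)|\le\Delta s/2\big]\le2^{\Delta s}16^{-\Delta s/2}\le(4n)^{-s}.$$
By a union bound, we can fix the maps so that $|\Gamma(S)|>\Delta|S|/2$ for all such $S$.

In particular, each such $S$ meets some bucket in exactly one element. Applying this to the support of a vector shows that no nonzero vector with at most $2D$ nonzero entries is orthogonal to all the indicators. So the indicators, restricted to any set $S$ of size at most $2D$, span $\mathbb R^S$.

Given $H$, let $H'=\{v:\Gamma(\{v\})\subseteq\Gamma(H)\}$. If $H$ is empty, so is $H'$. Otherwise $|H'|<2|H|$, since any $2|H|$ vertices meet more than $\Delta|H|$ buckets.

The sum of the indicators of the buckets outside $\Gamma(H)$ is zero on $H'$ and positive elsewhere. The span also contains a vector that equals $0$ on $H$ and $1$ on $H'\setminus H$. Adding a sufficiently small positive multiple of it gives $y^H$. ∎

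**Lemma 10.** There is a matrix $B$ over $\mathbb F_2$, with $n$ rows and $O(D\log n)$ columns, with the following property. Let $|H|\le D$. Let $Z\ne0$ be a symmetric $n\times n$ matrix over $\mathbb F_2$ whose rows in $H$ are zero, with at most $D$ ones per row and at most $D^2$ ones in total. Then the column span of $B$ contains vectors $y,y'$ that vanish on $H$ and satisfy $y^{\mathsf T}Zy'\ne0$.

*Proof.* Put $\lambda=\lceil\log(n+1)\rceil\ge2$ and $e=12\lambda D$. Choose $B$ uniformly, with $D+2e$ columns. Fix $H$ and $Z$, and let $\rho=\min\{\operatorname{rank}Z,D\}$.

Condition on the rows of $B$ in $H$, and choose $2e$ linearly independent vectors in their common kernel. Call their images under $B$ the vectors $y_1,\dots,y_e,y'_1,\dots,y'_e$. These vanish on $H$, and are independent and uniform outside $H$.

Restrict the vectors $Zy'_j$ to the coordinates of $\rho$ linearly independent rows of $Z$. This gives $e$ independent uniform vectors in $\mathbb F_2^\rho$. That space has at most $2^{\rho^2/2}$ subspaces of dimension $\lfloor\rho/2\rfloor$. Hence the $Zy'_j$ span fewer than $\rho/2$ dimensions with probability at most $2^{\rho^2/2-\rho e/2}$.

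If they span at least $\rho/2$ dimensions, then all the $y_i$ are orthogonal to all of them with probability at most $2^{-\rho e/2}$. So the pair $(H,Z)$ fails with probability at most
$$2^{1+\rho^2/2-\rho e/2}\le2^{-5\lambda\rho D}.$$

Now count the matrices $Z$ with a given $\rho$.

- If $\rho<D$, let $E$ index a row basis. By symmetry, $Z_{E,E}$ is invertible and $Z=Z_{E,*}^{\mathsf T}Z_{E,E}^{-1}Z_{E,*}$. So the positions and contents of $\rho$ rows determine $Z$. There are at most $(n+1)^{\rho(D+1)}\le2^{2\lambda\rho D}$ choices.
- If $\rho=D$, listing the ones gives at most $(n^2+1)^{D^2}\le2^{2\lambda\rho D}$ choices.

There are at most $2^{\lambda D}$ sets $H$. The total failure probability is therefore at most $\sum_{\rho\ge1}2^{-2\lambda\rho D}<1$. ∎

*Proof of Lemma 8.* Write $y(S)=\sum_{v\in S}y_v$. Vertex $u$ sends the integer $y(N(u))$ for each vector $y$ of Lemma 9. It also sends $y(N(u))\bmod2$ for each column $y$ of $B$. This takes $O(D\log^2n)$ bits.

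Given $A$, define the signed cut matrix $K$ by $K_{uv}=\mathbf 1_A(u)-\mathbf 1_A(v)$ if $uv$ is an edge, and $K_{uv}=0$ otherwise. Then
$$y^{\mathsf T}Ky'=\sum_{u\in A}\Big(y_u\,y'(N(u))-y'_u\,y(N(u))\Big).$$
So the referee can evaluate this form on the real span of the first family, and modulo 2 on the column span of $B$. The test accepts if and only if both forms vanish identically. If no edge leaves $A$, then $K=0$ and the test accepts.

Suppose the cut has between $1$ and $D^2/2$ edges. Let $H$ be the set of vertices incident to more than $D$ cut edges. Then $|H|\le D$.

*Case 1: some cut edge avoids $H$.* Let $Z$ be $K$ modulo 2, with the rows and columns in $H$ set to zero. Lemma 10 gives $y,y'$ vanishing on $H$ with $y^{\mathsf T}Ky'\equiv y^{\mathsf T}Zy'\equiv1\pmod 2$. The test rejects.

*Case 2: every cut edge meets $H$.* Take a cut edge $uv$ with $u\in A$ and $v\notin A$. Let $y=y^{H\setminus\{u\}}$ and $y'=y^{H\setminus\{v\}}$. A nonzero term $y_aK_{ab}y'_b$ has $a\in H$ or $b\in H$, which forces $a=u$ or $b=v$. In either case $K_{ab}=1$, so the term is positive. The term with $(a,b)=(u,v)$ is nonzero. Hence $y^{\mathsf T}Ky'>0$, and the test rejects. ∎

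*Proof of Theorem 3.* We may assume that $n$ is large. Put
$$k=\lceil n^{1/3}\log^{2/3}n\rceil,\qquad D=\big\lceil\sqrt{6c_1n/k}\,\big\rceil.$$
Each vertex $v$ sends $\min\{k,\deg v\}$ privately sampled incident edges, together with the sketch of Lemma 8. The length is
$$O(k\log n+D\log^2n)=O(n^{1/3}\log^{5/3}n).$$

The referee answers "disconnected" if and only if the test accepts some nonempty proper subset of $[n]$ that is a union of components of the sampled subgraph.

If the graph is disconnected, each of its components is such a set, so the answer is always correct.

Suppose the graph is connected. By the sampling theorem and Markov's inequality, with probability at least $2/3$ there are at most $3c_1n/k\le D^2/2$ edges between sampled components. Then every tested set has between $1$ and $D^2/2$ outgoing edges, and every test rejects. ∎

The protocol fixes its vectors in advance by the probabilistic method, and its referee may take exponential time. Both are allowed in this model.
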